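# Global synchronization of dispatchable virtual oscillators with inconsistent set-points and arbitrary frequency mismatch

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dispatchable virtual oscillator control is known to stabilize an islanded network of inverters almost globally when its set-points satisfy exact consistency equations, which a generic change of load destroys. We remove this requirement. If the algebraic connectivity of the network exceeds three times the largest local growth rate, then every trajectory converges to a synchronous steady state, possibly the zero state. The condition does not involve the natural frequencies, so in an inductive grid no mismatch of active power can cause a sustained loss of synchronism. The constant three is optimal. Under an explicit condition of the same form we determine the global dynamics: according to the sign of the real part of one eigenvalue, either a unique nonzero synchronous orbit is almost globally asymptotically stable, or all voltages decay to zero. The results allow any network size and topology, heterogeneous lines, and load buses, and they persist under line dynamics for small gains. In particular, strongly coupled Stuart–Landau oscillators with arbitrary natural frequencies either lock to a unique state or undergo amplitude death.

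## I. Introduction

A grid formed by power inverters has to synchronize by means of local feedback. It must do so with set-points that were computed some time earlier, from an imperfect model and for a load that has since changed. The operating point is therefore almost never the dispatched one. It is a *drooped* steady state whose frequency and voltages, and even whose existence, are not known in advance.

Colombino, Groß, Brouillon, and Dörfler [1] proved that the controller now called dispatchable virtual oscillator control (dVOC) renders a prescribed power flow almost globally asymptotically stable. They assume set-points that solve the power-flow equations exactly, a uniform inductance-resistance ratio, static lines, and no load buses, and they pose the removal of these assumptions as open problems.

Line and converter dynamics were added in [2], [3], again for consistent set-points. Drooped states are studied in [4] through linear approximations. The result closest to ours is that of He, Häberle, Subotić, and Dörfler [5]. It gives almost global stability of a drooped state in non-uniform networks, provided that the voltage set-points are exactly proportional to the moduli of the entries of a dominant eigenvector. These $N-1$ equality constraints are again lost when a load changes. The results in [6], [7] concern converters attached to a stiff grid.

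In the language of coupled oscillators, inconsistent set-points are heterogeneous natural frequencies and growth rates. For the Kuramoto model, the coupling needed for locking grows with the frequency spread [8]. Stuart–Landau oscillators can also respond to a large spread by amplitude death. Two such oscillators are analyzed in [9], and local stability results and numerical phase diagrams for all-to-all coupling are given in [10], [11]. The global results known to us for general networks give practical synchronization at high gain [12] or assume identical natural frequencies [13]–[15].

We show that a gain condition of the type used in [1] gives global synchronization without any consistency requirement, and uniformly in the natural frequencies.

- Theorem 1 establishes convergence of every trajectory, with an optimal constant.
- Theorem 2 establishes uniqueness and almost global asymptotic stability of the drooped state, with a necessary and sufficient test for its existence.
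- Theorem 4 extends both results to dynamic networks.

Since the steady state is unknown, we do not build a Lyapunov function around it. Instead, we observe that the closed loop contracts three-dimensional volumes at a rate that does not depend on the natural frequencies. Rotational symmetry accounts for one dimension, and what remains is a Bendixson criterion. Convergence theorems of this kind are due to Smith [16] and Li and Muldowney [17], and a topological version for metric spaces was recently given by Anikushin [18]. We prove the equivariant form that we need. Uniqueness requires a second argument, which shows that *every* nonzero synchronous state is stable, however low or uneven its voltages are.

Section II introduces the oscillator model and Section III relates it to inverter-based grids. Section IV contains the main results and their proofs, Section V a case study, and Section VI the conclusion.

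### Notation

We identify $\mathbb R^2$ with $\mathbb C$ and write $j=\sqrt{-1}$. Moduli, powers, and products of vectors are taken entrywise. Given gains $\eta_k>0$, we equip $\mathbb C^N$ with
$$\langle x,y\rangle=\sum\nolimits_k \bar x_ky_k/\eta_k,\qquad \|x\|^2=\langle x,x\rangle,$$
and $A^\dagger$ denotes the corresponding adjoint. Jacobians are real-linear maps, and their symmetric parts refer to $\operatorname{Re}\langle\cdot,\cdot\rangle$. The vector of ones is $\mathbf 1$, and $P$ is the orthogonal projector onto $\mathbf 1^\perp$. The angle
$$\angle(x,y)=\arccos\frac{|\langle x,y\rangle|}{\|x\|\,\|y\|}$$
satisfies the triangle inequality, and $\sin\angle(x,\mathbf 1)=\|Px\|/\|x\|$. Flows are denoted by $\varphi_t$.

### Preliminaries from dynamical systems

We use four standard facts about $C^1$ vector fields in finite dimension.

**(F1)** If a compact set absorbs every bounded set, there is a unique *global attractor* $\mathcal A$. It is compact, satisfies $\varphi_t(\mathcal A)=\mathcal A$, attracts bounded sets uniformly, and contains all $\omega$-limit sets. If the three largest eigenvalues of the symmetric part of the Jacobian have negative sum at every point of $\mathcal A$, then $\mathcal A$ has Hausdorff dimension less than $3$ [19], [20, Chs. I and V].

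**(F2)** The sum of the real parts of any $m$ eigenvalues of a matrix is at most the sum of the $m$ largest eigenvalues of its symmetric part (Ky Fan's inequality).

**(F3)** Suppose that the equilibria near an equilibrium $o$ form a $C^1$ curve, and that the linearization at $o$ has a simple eigenvalue $0$ and all other eigenvalues in the open left half-plane. Then every solution that starts close enough to $o$ converges to a single equilibrium [21, Thm. 2.1].

**(F4)** If the linearization at an equilibrium has $m$ eigenvalues with positive real part, then all forward trajectories that stay in a small enough neighborhood of it start on a $C^1$ submanifold of codimension $m$ [22, Thm. III.7].

## II. Problem setup

Consider a connected undirected graph $(\mathcal N,\mathcal E)$. The nodes in $\mathcal V=\{1,\dots,N\}\subseteq\mathcal N$, $N\ge2$, carry oscillators, and the other nodes are passive. Each edge has a complex weight
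$$g_{kl}=g_{lk}=w_{kl}(1+j\tan\phi_{kl}),\qquad w_{kl}>0,\quad|\phi_{kl}|\le\bar\phi<\pi/2 .$$
With $(\mathcal Lv)_k=\sum_{l}g_{kl}(v_k-v_l)$, the dynamics are
$$
\begin{aligned}
\dot v_k&=(\beta_k-c_k|v_k|^s)v_k-\eta_k(\mathcal Lv)_k,&&k\in\mathcal V,\\
0&=g_kv_k+(\mathcal Lv)_k,&&k\in\mathcal N\setminus\mathcal V .
\end{aligned}\tag{1}
$$
Here $s,c_k,\eta_k>0$, $\beta_k\in\mathbb C$, and $\operatorname{Re}g_k\ge0$. The number $\operatorname{Re}\beta_k$ is the growth rate of oscillator $k$, and $\operatorname{Im}\beta_k$ is its natural frequency.

The matrix multiplying the passive variables in the algebraic equations has positive definite Hermitian part, because the graph is connected. Eliminating these variables gives
$$\dot v=f(v):=Av-D(v)v,\qquad D(v)=\operatorname{diag}(c_k|v_k|^s),\tag{2}$$
on $\mathbb C^N$. The matrix $\operatorname{diag}(\eta_k)^{-1}A$ is complex symmetric, so $A^\dagger=\bar A$. We write $H=(A+A^\dagger)/2$, and $\mu$ denotes an eigenvalue of $A$ with largest real part.

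### A. Synchronization without a prescribed target

The field $f$ is $C^1$ and *equivariant*, that is, $f(e^{j\theta}v)=e^{j\theta}f(v)$. A point $v$ is a *synchronous state* if
$$f(v)=j\nu v\quad\text{for some }\nu\in\mathbb R .$$
The set $\mathcal O(v)=\{e^{j\theta}v:\theta\in\mathbb S^1\}$ is then a *synchronous orbit*. On it, all magnitudes and relative angles are constant and the common frequency is $\nu$. The origin counts as a synchronous state. It represents amplitude death, or voltage collapse.

### B. Relationship to the Stuart–Landau model

For $s=2$, $c_k=\eta_k=1$, real weights, no passive nodes, and $\beta_k=a+j\omega_k$, system (1) is the classical network
$$\dot v_k=(a+j\omega_k-|v_k|^2)v_k+\sum\nolimits_lw_{kl}(v_l-v_k).\tag{3}$$
The model of [10], [11] is the case $a=1$, $w_{kl}=K/N$.

## III. Application: inverter-based power grids

### A. Network and controller

Consider a balanced three-phase grid in $\alpha\beta$ coordinates, with inverter buses $\mathcal V$ and load buses $\mathcal N\setminus\mathcal V$. At the nominal frequency $\omega_0$, let $y_{kl}$ be the line admittances and $y_k$ the shunt admittances that model the loads. The network is static until Section IV-D. Inverter $k$ measures its output current $i_k$ and applies
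$$\dot v_k=j\omega_0v_k+\eta_ke^{j\kappa}(\sigma_kv_k-i_k)+\alpha_k\Big(1-\frac{|v_k|^s}{v_k^{\star s}}\Big)v_k,\qquad\sigma_k=\frac{p_k^\star-jq_k^\star}{v_k^{\star2}},\tag{4}$$
with gains $\eta_k,\alpha_k>0$ and a design angle $\kappa$. The controller of [1] has $s=1$, and that of [2], [5] has $s=2$. **We assume no power-flow relation between the set-points $p_k^\star,q_k^\star,v_k^\star$ and the network.**

In a frame rotating at $\omega_0$, the closed loop is (1) with
$$g_{kl}=e^{j\kappa}y_{kl},\quad g_k=e^{j\kappa}y_k,\quad\beta_k=\alpha_k+\eta_ke^{j\kappa}(\sigma_k-y_k),\quad c_k=\frac{\alpha_k}{v_k^{\star s}} .$$
Thus $\phi_{kl}$ is the difference between $\kappa$ and the impedance angle of the line. The uniform-ratio setting of [1] is the case $\bar\phi=0$. With $\kappa=\pi/4$, *every* connected network of resistive-inductive lines and loads fits the model with $\bar\phi\le\pi/4$.

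### B. Droop behavior

Let $p_k+jq_k=v_k\bar i_k$. For $\kappa=\pi/2$, a synchronous state satisfies
$$\nu=\eta_k\Big(\frac{p_k^\star}{v_k^{\star2}}-\frac{p_k}{|v_k|^2}\Big),\qquad\frac{|v_k|^s}{v_k^{\star s}}-1=\frac{\eta_k}{\alpha_k}\Big(\frac{q_k^\star}{v_k^{\star2}}-\frac{q_k}{|v_k|^2}\Big)$$
at every inverter with $v_k\neq0$. The normalized active power mismatch is therefore shared in proportion to $1/\eta_k$. For any $\kappa$, if the set-points solve the power-flow equations, then the dispatched power flow is a nonzero synchronous state with $\nu=0$.

## IV. Analysis of the closed-loop dynamics

### A. Basic definitions

The following notions apply to any equivariant $C^1$ field $f$ on $\mathbb C^n$. Near a point with $x_k\ne0$, the rotation can be factored out by requiring $x_k>0$. This gives the $C^1$ *reduced field*
$$f(x)-j\operatorname{Im}\big(f_k(x)/x_k\big)x$$
in $2n-1$ real variables. Its equilibria are the synchronous orbits.

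At a synchronous state $x\ne0$ with frequency $\nu$, put $J=f'(x)-j\nu$. Equivariance gives $J(jx)=0$, and the linearization of the reduced field is the map induced by $J$ on $\mathbb C^n/\mathbb Rjx$. We call its eigenvalues the *reduced eigenvalues*.

**Definition 1.** A nonzero synchronous state is *linearly stable* if all its reduced eigenvalues have negative real part. Its orbit is then locally exponentially stable.

**Definition 2.** An orbit is *almost globally asymptotically stable* if it is Lyapunov stable and attracts all initial conditions outside a set of Lebesgue measure zero.

### B. Stability conditions

Fix $a>0$ with $a\ge\max_k\operatorname{Re}\beta_k$. Let $\lambda>0$ be the largest number such that
$$\sum\nolimits_{\mathcal E}w_{kl}|x_k-x_l|^2\ge\lambda\|Px_{\mathcal V}\|^2\quad\text{for all }x\in\mathbb C^{\mathcal N}.\tag{5}$$
Equivalently, $\lambda$ is the second smallest eigenvalue of $\operatorname{diag}(\eta_k)L$, where $L$ is the real Laplacian with weights $w_{kl}$, Kron-reduced to $\mathcal V$.

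**Condition 1 (Synchronization).** $\lambda>3a$.

For the second condition, let
$$\gamma=1-\Big(\frac{s}{(s+1)\cos\bar\phi}\Big)^2,\qquad\chi=\frac{\max_kc_k}{\min_kc_k}.$$

**Condition 2 (Uniqueness).** $\gamma\lambda>a$ and $2\vartheta_0+\vartheta_1<\pi/2$, where
$$\vartheta_0=\arcsin\sqrt{\frac a\lambda},\qquad\vartheta_1=\arcsin\sqrt{\frac a{\gamma\lambda}}+\arcsin\frac{\chi-1}{\chi+1}.$$

Whenever $\gamma>0$, Condition 2 says that $\lambda/a$ exceeds a finite constant that depends only on $(s,\bar\phi,\chi)$. Since $\vartheta_1\ge\vartheta_0$, it implies $\lambda>4a$, and hence Condition 1.

**Remark 1 (Interpretation).** For an inductive grid with $\kappa=\pi/2$, equal gains, and resistive loads, Condition 1 amounts to
$$\frac\alpha\eta+\max_k\frac{q_k^\star}{v_k^{\star2}}<\frac13\lambda_2(L).$$
Neither the active power set-points nor the loads appear. For comparison, the stability condition of [1] implies this inequality with $1/2$ in place of $1/3$. It also requires consistent set-points and a bound on the steady-state angles.

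### C. Main results

**Theorem 1 (Global synchronization).** *Under Condition 1, every trajectory of (2) converges to a single synchronous orbit. If $\operatorname{Re}\mu>0$, this orbit is nonzero for almost every initial condition.*

In particular, all magnitudes and power injections converge, and all oscillators whose magnitude does not tend to zero approach one common frequency.

**Theorem 2 (Almost global asymptotic stability).** *Let Condition 2 hold.*

1. *If $\operatorname{Re}\mu>0$, there is exactly one nonzero synchronous orbit $\mathcal O(v)$. It is locally exponentially stable and almost globally asymptotically stable. Its frequency $\nu$ and its mean level $d=\langle v,D(v)v\rangle/\|v\|^2$ satisfy*
$$|d+j\nu-\mu|\le\rho\,d,\qquad\rho:=\tan(2\vartheta_0)\tan\vartheta_1<1.\tag{6}$$
2. *If $\operatorname{Re}\mu\le0$, every trajectory converges to the origin.*

For consistent set-points, case 1 applies and the orbit is the dispatched power flow. By linear stability (Proposition 5 below) and the implicit function theorem, the orbit moves continuously with the set-points and loads as long as the hypotheses of case 1 hold.

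**Corollary 1 (Explicit thresholds).** *The conclusions of Theorem 2 hold in each of the following cases:*

- *(a) $s=1$, $\bar\phi\le\pi/4$, $\chi\le5/4$, and $\lambda\ge6a$;*
- *(b) $s=2$, $\bar\phi\le\pi/4$, $\chi\le3/2$, and $\lambda\ge16a$;*
- *(c) the Stuart–Landau network (3) with $\lambda_2(L)>5a$ and arbitrary $\omega_1,\dots,\omega_N$.*

*Proof.* Note that $2\vartheta_0=\arccos(1-2a/\lambda)$. In (a), $\gamma\ge1/2$ and $2\vartheta_0+\vartheta_1\le48.19^\circ+35.27^\circ+6.38^\circ<90^\circ$. In (b), $\gamma\ge1/9$ and the sum is at most $28.96^\circ+48.60^\circ+11.54^\circ<90^\circ$. In (c), $\gamma=5/9$, $\chi=1$, and the sum is less than $\arccos\frac35+\arcsin\frac35=90^\circ$. ∎

With $\kappa=\pi/4$ and equal $\alpha_k$, the bounds on $\bar\phi$ and $\chi$ in (a) and (b) hold for all resistive-inductive networks and all voltage set-points within $\pm10\%$ of nominal.

The next result excludes collapse by means of aggregate data. Let $\bar\beta$ and $\Delta^2$ be the weighted mean and variance of the entries of $A\mathbf 1$:
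$$\bar\beta=\frac{\langle\mathbf 1,A\mathbf 1\rangle}{\|\mathbf 1\|^2},\qquad\Delta=\frac{\|PA\mathbf 1\|}{\|\mathbf 1\|}.$$
Without passive nodes, these entries are the numbers $\beta_k$.

**Proposition 1 (Exclusion of collapse).** *If Condition 1 holds and $\Delta^2<(\lambda-a)\operatorname{Re}\bar\beta$, then $|\mu-\bar\beta|\le\Delta^2/(\lambda-a)$ and $\operatorname{Re}\mu>0$.*

The constant in Condition 1 cannot be lowered, and some restriction on the line angles is needed in Condition 2.

**Proposition 2 (Sharpness).**

1. *For every $\Lambda<3$ there are $s>0$ and a two-inverter grid with $\lambda>\Lambda a$ that has a trajectory converging to no synchronous orbit.*
2. *For every $\Lambda$ and every $s>0$ there is a two-inverter grid with $\chi=1$ and $\lambda>\Lambda a$ that has an unstable nonzero synchronous orbit.*

Both propositions are proved in the Appendix. We now turn to the theorems. Proposition 3 gives two dissipation inequalities. The first yields volume contraction, which Theorem 3 converts into convergence. The second bounds the unevenness of a synchronous state (Proposition 4), which forces that state to be stable (Proposition 5). Uniqueness then follows from connectedness.

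#### 1) Proof of convergence

**Proposition 3 (Dissipation inequalities).** *For all $v\in\mathbb C^N$,*
$$\langle v,Hv\rangle\le a\|v\|^2-\lambda\|Pv\|^2.\tag{7}$$
*If $\gamma>0$, then also*
$$\operatorname{Re}\big\langle|v|^{2s}v,Av\big\rangle\le a\big\||v|^{s+1}\big\|^2-\gamma\lambda\big\|P|v|^{s+1}\big\|^2.\tag{8}$$

The proof is given in the Appendix.

**Theorem 3 (Convergence modulo rotations).** *Let $f$ be an equivariant $C^1$ field on $\mathbb C^n$, $n\ge2$, with a compact set that absorbs all bounded sets. Suppose that, for some Hermitian inner product, the three largest eigenvalues of the symmetric part of $f'(x)$ have negative sum at every point $x$ of the global attractor $\mathcal A$.*

- *(a) At a nonzero synchronous state, at most one reduced eigenvalue, counted with multiplicity, has nonnegative real part. Such an eigenvalue is real.*
- *(b) Every trajectory converges to a single synchronous orbit.*
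- *(c) If $f'(0)$ has an eigenvalue with positive real part, then the set $\mathcal Z$ of points attracted to the origin has measure zero.*
- *(d) Suppose that all nonzero synchronous states are linearly stable. If $f'(0)$ is Hurwitz, there are none. If $f'(0)$ has an eigenvalue with positive real part, they form exactly one orbit, and it is almost globally asymptotically stable.*

*Proof.* (a) The spectrum of $J$ consists of $0$ and the reduced eigenvalues. The maps $J$ and $f'(x)$ have the same symmetric part, and $x\in\mathcal A$. By (F2), any two reduced eigenvalues have real parts with negative sum. Non-real eigenvalues come in conjugate pairs, so (a) follows.

(b) *Step 1: all $\omega$-limit points are synchronous.* Suppose that the trajectory of $y$ has a non-synchronous $\omega$-limit point $x_0$. Then $f(x_0)$ and $jx_0$ are linearly independent over $\mathbb R$. Let $\Sigma$ be a real subspace complementary to their span, let $B_r$ be its open ball of radius $r$, and set
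$$\Psi(t,\theta,\xi)=e^{j\theta}\varphi_t(x_0+\xi),\qquad\xi\in\Sigma .$$
On the circle $\{0\}\times\mathbb S^1\times\{0\}$ this map is injective and has invertible derivative. Hence, for some $\delta>0$, it is a $C^1$ diffeomorphism from a neighborhood of $[-\delta,\delta]\times\mathbb S^1\times\bar B_\delta$ onto an open set.

The attractor is invariant under the flow and, by uniqueness, under rotations. So $\Psi(t,\theta,\xi)\in\mathcal A$ if and only if $x_0+\xi\in\mathcal A$. Suppose that $x_0+\partial B_r$ met $\mathcal A$ for every $r\in(0,\delta)$. Then the locally Lipschitz map $\Psi(t,\theta,\xi)\mapsto(t,\theta,\|\xi\|)$ would send a subset of $\mathcal A$ onto a set of dimension $3$, contrary to (F1). Therefore there is $r\in(0,\delta)$ such that the compact set
$$\Gamma=\Psi\big([-\delta,\delta]\times\mathbb S^1\times\partial B_r\big)$$
is disjoint from $\mathcal A$.

Let $U=\Psi([-\delta,\delta]\times\mathbb S^1\times B_r)$. Define $\Theta:\mathbb C^n\setminus\Gamma\to\mathbb R/\mathbb Z$ by $\Theta=(t+\delta)/(2\delta)$ on $U$ and $\Theta=0$ elsewhere. The two definitions agree at $t=\pm\delta$, so $\Theta$ is continuous.

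Take a closed ball $\mathcal B$ that contains the forward trajectory of $y$. Since $\mathcal A$ attracts $\mathcal B$, there is $T$ with $\varphi_T(\mathcal B)\cap\Gamma=\emptyset$. As $\mathcal B$ is simply connected, $\Theta\circ\varphi_T$ lifts to a continuous, and hence bounded, function $V:\mathcal B\to\mathbb R$.

Now $V(\varphi_t(y))$ is a continuous lift of $\Theta(\varphi_{T+t}(y))$. It is constant while $\varphi_{T+t}(y)$ is outside $U$, and it increases by $1$ during each passage through $U$. Each passage lasts $2\delta$. There are infinitely many passages, because $x_0$ is an $\omega$-limit point in the interior of $U$. This contradicts the boundedness of $V$.

*Step 2: the limit is one orbit.* The image $\Omega$ of the $\omega$-limit set in $\mathbb C^n/\mathbb S^1$ is compact and connected. Suppose that it is not a point, and choose a nonzero $o\in\Omega$. Every neighborhood of $o$ contains a nontrivial subcontinuum of $\Omega$ through $o$. By Step 1, this subcontinuum consists of equilibria of the reduced field.

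Thus $o$ is not an isolated equilibrium, and $0$ is a reduced eigenvalue, which is simple by (a). By the implicit function theorem, all equilibria near $o$ lie on one $C^1$ curve. So $\Omega$ contains an arc of this curve. By (a), fact (F3) applies at an interior point of the arc. The trajectory comes arbitrarily close to that point, and so it converges to a single equilibrium of the reduced field. This is a contradiction.

(c) By equivariance, $f'(0)$ is complex-linear, so its unstable subspace has real dimension at least $2$. By (F4),
$$\mathcal Z\subseteq\bigcup\nolimits_{m\in\mathbb N}\varphi_m^{-1}(W)$$
for a $C^1$ submanifold $W$ of codimension at least $2$. Each $\varphi_m$ is a local diffeomorphism. Hence $\mathcal Z$ lies in a countable union of $C^1$ submanifolds of codimension at least $2$.

(d) The basins of the nonzero synchronous orbits are open and disjoint, and by (b) they cover $\mathbb C^n\setminus\mathcal Z$. If $f'(0)$ is Hurwitz, then $\mathcal Z$ is open and nonempty as well, so $\mathcal Z=\mathbb C^n$ by connectedness.

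In the unstable case, (c) shows that there is at least one such basin. Suppose that $x$ and $y$ lie in different ones. By the proof of (c), the projection of $\mathcal Z$ along $x-y$ onto a real hyperplane is a null set of that hyperplane. So there are arbitrarily small translates of the segment $[x,y]$ that miss $\mathcal Z$. Such a translate is connected, is covered by disjoint open basins, and meets two of them. This is impossible. ∎

*Proof of Theorem 1.* By (7), $\frac12\frac{d}{dt}\|v\|^2\le a\|v\|^2-c\|v\|^{s+2}$ for some $c>0$. Hence a closed ball absorbs all bounded sets. The Jacobian is
$$f'(v)=A-D(v)-E(v),\qquad(E(v)u)_k=s\,c_k|v_k|^{s-2}\operatorname{Re}(\bar v_ku_k)\,v_k,\tag{9}$$
where the $k$-th entry is zero if $v_k=0$. The maps $D(v)$ and $E(v)$ are symmetric and positive semidefinite.

By (7), the symmetric part of $f'(v)$ is therefore bounded above by $aI-\lambda P$. As a real-linear map, the latter has the eigenvalue $a$ twice and $a-\lambda$ otherwise. The three largest eigenvalues thus sum to at most $3a-\lambda<0$. Since $f'(0)=A$, parts (b) and (c) of Theorem 3 give the claim. ∎

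**Remark 2 (Nonlinear loads).** Suppose that inverter bus $k$ also feeds an equivariant $C^1$ load current with global Lipschitz constant $\ell_k$. An example is a constant-power load with a smooth low-voltage cut-off. This adds at most $\sum_k\ell_k|u_k|^2$ to $\operatorname{Re}\langle u,f'(v)u\rangle$. The convergence statement of Theorem 1 therefore remains valid with $a\ge\max_k(\operatorname{Re}\beta_k+\eta_k\ell_k)$.

#### 2) Proof of uniqueness and stability

**Proposition 4 (Shape of synchronous states).** *Under Condition 2, every nonzero synchronous state satisfies $\angle(v,\mathbf 1)\le\vartheta_0$ and $\angle(D(v)v,v)\le\vartheta_1$.*

*Proof.* Since $Av=D(v)v+j\nu v$, the left-hand sides of (7) and (8) are nonnegative. This gives the first claim and, with $r=|v|$,
$$\sin^2\angle(r^{s+1},\mathbf 1)\le a/(\gamma\lambda).\tag{10}$$

Let $M_t=\sum_kr_k^t/\eta_k$ for $t>0$, and $M_0=\|\mathbf 1\|^2$. Log-convexity of moments and the Cauchy–Schwarz inequality give $M_{s+2}/M_{s+1}\ge M_2/M_1\ge\sqrt{M_2/M_0}$. Consequently
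$$\cos\angle(r^{s+1},r)=\frac{M_{s+2}}{\sqrt{M_2M_{2s+2}}}\ge\frac{M_{s+1}}{\sqrt{M_0M_{2s+2}}}=\cos\angle(r^{s+1},\mathbf 1).\tag{11}$$

Let $c=(c_k)$, and let $c_0$ be the midpoint of $[\min_kc_k,\max_kc_k]$. Every $x\neq0$ satisfies $\|x-cx/c_0\|\le\frac{\chi-1}{\chi+1}\|x\|$, so $\sin\angle(cx,x)\le\frac{\chi-1}{\chi+1}$. Together with (10) and (11), this yields
$$\angle(D(v)v,v)=\angle(cr^{s+1},r)\le\angle(cr^{s+1},r^{s+1})+\angle(r^{s+1},r)\le\vartheta_1.\qquad∎$$

**Proposition 5 (All synchronous states are stable).** *Under Condition 2, every nonzero synchronous state of (2) is linearly stable.*

*Proof.* Let $v$ be such a state, with frequency $\nu$. Put
$$z=v/\|v\|,\quad D=D(v),\quad E=E(v),\quad C=A-j\nu-D,\quad Q=aI-H .$$
Then $J=C-E$, $Cz=0$, $Ez=sDz$, and $Q\succeq\lambda P$ by (7). With $d=\langle z,Dz\rangle$, the equation $Cz=0$ gives
$$\langle z,Qz\rangle=a-d,\qquad0<d\le a .$$

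Let $x\perp z$ and $m=\langle x,Qx\rangle$. Bessel's inequality for $e=\mathbf 1/\|\mathbf 1\|$ gives
$$|\langle e,x\rangle|^2\le\big(1-|\langle e,z\rangle|^2\big)\|x\|^2\le(a/\lambda)\|x\|^2 .$$
Hence
$$m\ge(\lambda-a)\|x\|^2,\qquad-\langle x,Hx\rangle\ge b\,m,\qquad b:=\frac{\lambda-2a}{\lambda-a}\in(0,1).\tag{12}$$

Suppose that $v$ is not linearly stable. By Theorem 3(a), it has a real reduced eigenvalue $\zeta\ge0$. Thus
$$Ju=\zeta u+j\tau z\tag{13}$$
for some $\tau\in\mathbb R$ and some $u=u_0z+x\ne0$ with $u_0\in\mathbb R$ and $x\perp z$. If $u_0=0$, then $0\le\operatorname{Re}\langle x,Jx\rangle\le\langle x,Hx\rangle<0$, which is absurd. We may therefore take $u_0=1$. Define
$$\xi=-\operatorname{Re}\langle Dz,x\rangle/d,\qquad h=s-(s+1)\xi .$$

*Pairing (13) with $z$.* Since $Cz=0$, we have $C^\dagger z=2(H-D)z$. Taking real parts gives
$$0\le\zeta=-2\operatorname{Re}\langle Qz,x\rangle+(s+2)d\xi-sd .$$
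By the Cauchy–Schwarz inequality for $Q$,
$$d(h-\xi)\le2\sqrt{(a-d)m}.\tag{14}$$
For $x=0$ this would read $ds\le0$. So $x\ne0$ and $m>0$.

*Pairing (13) with $x$.* Taking real parts gives
$$0\le\zeta\|x\|^2=\langle x,Hx\rangle-\operatorname{Re}\langle x,(D+E)x\rangle+sd\xi .$$
Since $(D+E)z=(s+1)Dz$, the Cauchy–Schwarz inequality for $D+E$ gives $\operatorname{Re}\langle x,(D+E)x\rangle\ge(s+1)d\xi^2$. With (12),
$$0<bm\le d\xi h.\tag{15}$$
As $\xi\le0$ would imply $h>0$ and $\xi h\le0$, both $\xi$ and $h$ are positive.

*Using the shape of $v$.* By Proposition 4 and Condition 2, the component of $Dz$ orthogonal to $z$ has norm at most
$$d\tan\vartheta_1\le d\cot(2\vartheta_0)=d\,\frac{\lambda-2a}{2\sqrt{a(\lambda-a)}} .$$
With (12), this gives $\xi\le b\sqrt m/(2\sqrt a)$. Substituting into (15), and then back into this bound, we obtain
$$\sqrt m\le\frac{dh}{2\sqrt a},\qquad\xi\le\frac{dh}{4a}.$$
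Inserting both estimates into (14) and dividing by $dh$ gives
$$1-\frac d{4a}\le\sqrt{1-\frac da}\le1-\frac d{2a},$$
which contradicts $d>0$. ∎

*Proof of Theorem 2.* We first prove (6) for any nonzero synchronous state, assuming only $\operatorname{Re}\mu\ge0$. Keep the notation above, and let $\psi$ be a unit vector with $A^\dagger\psi=\bar\mu\psi$.

Since $\langle\psi,H\psi\rangle=\operatorname{Re}\mu\ge0$, inequality (7) gives $\angle(\psi,\mathbf 1)\le\vartheta_0$. Hence $\angle(\psi,z)\le2\vartheta_0<\pi/2$. Pairing $Az=Dz+j\nu z$ with $\psi$ yields
$$(\mu-d-j\nu)\langle\psi,z\rangle=\langle\psi,Dz-dz\rangle .$$
The vector $Dz-dz$ is orthogonal to $z$ and has norm at most $d\tan\vartheta_1$. Therefore $|\mu-d-j\nu|\le d\tan\vartheta_1\tan\angle(\psi,z)\le\rho d$.

If $\operatorname{Re}\mu=0$, then (6) would give $d\le\rho d$. So there is no nonzero synchronous state, and by Theorem 1 all trajectories tend to zero. If $\operatorname{Re}\mu\ne0$, the remaining claims follow from Proposition 5 and Theorem 3(b), (d). ∎

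### D. Network dynamics

We now replace the static network by a linear system, written in the rotating frame as
$$\dot x=Fx+Gv,\qquad i=Mx+Y_\infty v .\tag{16}$$
We assume that the complex matrix $F$ is Hurwitz and that $Y_\infty-MF^{-1}G$ is the Kron-reduced admittance matrix of Section III. This covers resistive-inductive lines and loads with positive resistances. We replace the gains in (4) by $\varepsilon\eta_k$ and $\varepsilon\alpha_k$. The quantities $A$, $a$, $\lambda$, and $\mu$ continue to refer to $\varepsilon=1$.

**Theorem 4 (Dynamic networks).** *Under Condition 1 there is $\varepsilon_0>0$ such that, for $0<\varepsilon<\varepsilon_0$, every trajectory of the closed loop with the network (16) converges to a single synchronous orbit. If Condition 2 holds and $\operatorname{Re}\mu\neq0$, then $\varepsilon_0$ can be chosen so that also the following holds. For $\operatorname{Re}\mu>0$ there is exactly one nonzero synchronous orbit, and it is almost globally asymptotically stable. For $\operatorname{Re}\mu<0$ every trajectory converges to the origin.*

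The proof is given in the Appendix. Unlike Conditions 1 and 2, the bound $\varepsilon_0$ depends on all the set-points.

## V. Power systems case study

We apply the results to the three-inverter network of [1], without shunts. It has two lines of 125 km and one of 25 km, with impedance $(0.03+0.3j)\,\Omega/\mathrm{km}$, on a base of 1 GW and 320 kV. With $\kappa=\arctan10$ we have $\bar\phi=0$, edge weights $2.717$, $2.717$, and $13.59$ p.u., and $\lambda_2(L)\approx8.15$.

We take $s=1$ and equal gains with $\alpha/\eta=1$ p.u. Each inverter chooses its set-points on its own, anywhere in the box
$$|p_k^\star|\le1,\qquad|q_k^\star|\le0.3,\qquad0.95\le v_k^\star\le1.05 .$$
Then $|\operatorname{Re}(e^{j\kappa}\sigma_k)|\le0.45$, so we may take $a=1.45\eta$. Moreover, $\gamma=3/4$ and $(\chi-1)/(\chi+1)\le0.05$. Hence
$$2\vartheta_0+\vartheta_1\le50.0^\circ+29.2^\circ+2.9^\circ<90^\circ,$$
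and Condition 2 holds. We also have $\operatorname{Re}\bar\beta\ge0.55\eta$ and
$$\Delta^2\le\eta^2\max_k|\sigma_k|^2\le1.34\eta^2<3.6\eta^2\le(\lambda-a)\operatorname{Re}\bar\beta .$$
Proposition 1 therefore excludes collapse.

Thus *every* dispatch in this nine-dimensional box has a unique, almost globally asymptotically stable nonzero synchronous orbit. The box contains the infeasible dispatch that [1] examined by simulation, at a different gain ratio.

## VI. Conclusion and outlook

The global synchronization of dVOC does not rely on consistent set-points. It follows from volume contraction and rotational symmetry, and neither depends on the natural frequencies. Under a second explicit condition the drooped steady state is unique, and one eigenvalue decides whether it exists.

Several questions remain open.

- The example showing that the constant $3$ is optimal uses a steep voltage regulator and a large mismatch between $\kappa$ and the line angle. For (3), the phase drift found in [9] shows only that the best constant is at least $2$.
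- We do not claim that Condition 2 is sharp. For consistent set-points, [1] admits some gains that our conditions exclude.
- An explicit value of $\varepsilon_0$ would be useful for design. Current limits and synchronous machines are not covered.

## Appendix: Proofs of technical results

*Proof of Proposition 3.* Extend $v$ to $\mathcal N$ by the algebraic equations in (1). For $t\in\{0,s\}$, put $u=|v|^{2t}v$ on all nodes. Summation by parts gives
$$\langle u_{\mathcal V},Av_{\mathcal V}\rangle=\sum_{k\in\mathcal V}\frac{\beta_k}{\eta_k}|v_k|^{2t+2}-\sum_{k\notin\mathcal V}g_k|v_k|^{2t+2}-\sum_{\mathcal E}g_{kl}(v_k-v_l)\overline{(u_k-u_l)} .$$
For $t=0$, taking real parts and using (5) gives (7).

For $t=s$, inequality (8) follows from (5), applied to $|v|^{s+1}$, once we show that
$$\operatorname{Re}\Big[(1+j\tan\phi)(x-y)\overline{\big(|x|^{2s}x-|y|^{2s}y\big)}\Big]\ge\gamma\big(|x|^{s+1}-|y|^{s+1}\big)^2\tag{17}$$
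for all $x,y\in\mathbb C$ and $|\phi|\le\bar\phi$. Inequalities of this type are familiar from the $L^p$ theory of Markov semigroups [23].

Let $z(\tau)=y+\tau(x-y)$ for $\tau\in[0,1]$. Where $z\ne0$, write $x-y=(h_1+jh_2)z/|z|$ with real $h_1,h_2$. Then
$$\frac{d}{d\tau}\big(|z|^{2s}z\big)=|z|^{2s}\big((2s+1)h_1+jh_2\big)\frac z{|z|},\qquad\frac d{d\tau}|z|^{s+1}=(s+1)|z|^sh_1 .$$
The left-hand side of (17) is the integral over $[0,1]$ of
$$|z|^{2s}\big[(2s+1)h_1^2+h_2^2-2sh_1h_2\tan\phi\big]\ge|z|^{2s}\big(2s+1-s^2\tan^2\phi\big)h_1^2\ge\gamma\Big(\frac d{d\tau}|z|^{s+1}\Big)^2 .$$
Jensen's inequality now gives (17). ∎

*Proof of Proposition 1.* Let $e=\mathbf 1/\|\mathbf 1\|$. Since $A^\dagger=\bar A$, we have $\|PAe\|=\|PA^\dagger e\|=\Delta$. By (7), for $\operatorname{Re}\zeta\ge0$ the map $\zeta-PAP$ is invertible on $\mathbf 1^\perp$, and its inverse has norm at most $1/(\lambda-a)$. Put $x(\zeta)=(\zeta-PAP)^{-1}PAe$.

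The closed disk $|\zeta-\bar\beta|\le\Delta^2/(\lambda-a)$ lies in the open right half-plane, and $\zeta\mapsto\bar\beta+\langle e,Ax(\zeta)\rangle$ maps it continuously into itself. By Brouwer's theorem there is a fixed point $\zeta$. It is an eigenvalue of $A$ with eigenvector $e+x(\zeta)$.

Two eigenvalues of $A$ in the right half-plane would give four such eigenvalues of the real-linear map $A$. This would contradict (F2) and $3a-\lambda<0$. Hence $\zeta=\mu$. ∎

*Proof of Proposition 2.* Take two inverters with $\kappa=\pi/2$, no shunts, and one line of admittance $y_{12}=\tau-jw$, where $\tau>0$ and $w>2$. Thus $g_{12}=w+j\tau$. Choose
$$\eta_1=\epsilon,\quad\eta_2=1,\quad\alpha_k=v_k^\star=1,\quad q_k^\star=0,\quad p_1^\star=\tau,\quad p_2^\star=\tau-\delta .$$
Then $a=1$, $\chi=1$, and $\lambda=(1+\epsilon)w$. In the rotation-invariant coordinates $r=|v_2|^s$ and $z=g_{12}v_1/v_2$, the dynamics are
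$$
\begin{aligned}
\dot r&=sr(1-w-r+\operatorname{Re}z),\\
\dot z&=(w+r+j\delta)z-z^2+\epsilon g_{12}^2-\big(\epsilon w+r|z/g_{12}|^s\big)z .
\end{aligned}
$$

Fix $r_0>0$ and $b\in\{0,1\}$, and set
$$x=w-1+r_0>1,\qquad\delta=b(x-1),\qquad\tau^2=x(1+b^2)/\epsilon .$$
As $\epsilon\to0$, the second equation converges to
$$\dot z=(w+r+j\delta)z-z^2-x(1+b^2).$$
The convergence holds with all derivatives, locally uniformly in $r>0$, $z\ne0$, and $s>0$.

The limit system has the equilibrium $(r_0,z_0)$ with $z_0=x(1+jb)$. With $k=sr_0$, its linearization is
$$\dot{\tilde r}=k(\operatorname{Re}\tilde z-\tilde r),\qquad\dot{\tilde z}=z_0\tilde r-\big(x-1+jb(x+1)\big)\tilde z .$$
The characteristic polynomial is $\zeta^3+a_2\zeta^2+a_1\zeta+a_0$, where
$$
\begin{aligned}
a_2&=k+2(x-1),\\
a_1&=(x-1)^2+b^2(x+1)^2+k(x-2),\\
a_0&=k\big(b^2(x+1)-(x-1)\big).
\end{aligned}
$$

For part 2, take $b=0$ and $w>\max\{\Lambda,2\}$. Then $a_0<0$, so the equilibrium is nondegenerate and has a positive eigenvalue. It persists and remains unstable for small $\epsilon$.

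For part 1, take $b=1$, $\max\{\Lambda,2\}<w<3$, and $r_0<3-w$, so that $1<x<2$. Then $a_2>0$, $a_0=2k>0$, and
$$a_2a_1-a_0=(k+2x-2)\big(2x^2+2-(2-x)k\big)-2k .$$
This is a strictly concave quadratic in $k$ that is positive at $k=0$, so it has a simple positive zero. At this zero there is one negative eigenvalue $\zeta_3$ and a nonzero imaginary pair $\zeta_1,\bar\zeta_1$. Nearby,
$$a_2a_1-a_0=-2|\zeta_1+\zeta_3|^2\operatorname{Re}\zeta_1,$$
so the pair crosses the imaginary axis transversally as $s$ varies.

This crossing persists for small $\epsilon>0$. Hopf's theorem [24] states that a transversal crossing of a simple pair, with no other imaginary eigenvalue, produces nonconstant periodic solutions at nearby parameter values. Such a solution $(r(t),z(t))$ corresponds to a trajectory of (2) that converges to no synchronous orbit. ∎

*Proof of Theorem 4.* Let primes on $v$, $x$, $\xi$, and $W$ denote derivatives with respect to $\varepsilon t$. Put $\xi=x+F^{-1}Gv$ and $B=e^{j\kappa}\operatorname{diag}(\eta_k)M$. The closed loop is the equivariant system
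$$v'=f(v)-B\xi,\qquad\xi'=\varepsilon^{-1}F\xi+F^{-1}G\big(f(v)-B\xi\big).\tag{18}$$
Choose a Hermitian inner product for $x$ with $\operatorname{Re}\langle x,Fx\rangle\le-c\|x\|^2$, where $c>0$. Below, $K$ denotes constants that do not depend on $\varepsilon\in(0,1]$.

*Bounds.* Let $W=\|v\|^2+\varepsilon\|x\|^2$. The term $\langle v,D(v)v\rangle$ is superquadratic, so Young's inequality gives $W'\le K-cW$. Hence there is a compact absorbing set, and $\|v\|\le K$ on the global attractor. The attractor consists of bounded complete trajectories. Along these, $\varepsilon x'=Fx+Gv$ gives $\|x\|\le K$ as well.

*Volume contraction.* On the attractor, the quadratic form of the Jacobian of (18) at a tangent vector $(u,y)$ is at most
$$\langle u,Hu\rangle+K\|u\|\|y\|+\Big(K-\frac c\varepsilon\Big)\|y\|^2\le\langle u,Hu\rangle+\frac{K^2\varepsilon}{2c}\|u\|^2+\Big(K-\frac c{2\varepsilon}\Big)\|y\|^2 .$$
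For small $\varepsilon$, its three largest eigenvalues sum to at most $3a-\lambda+3K^2\varepsilon/(2c)<0$. Theorem 3(b) gives the first claim.

*Stability.* Assume Condition 2 and $\operatorname{Re}\mu\ne0$. Then $A$ has no imaginary eigenvalue. For $\operatorname{Re}\mu>0$ this follows from (F2), as in the proof of Proposition 1.

Suppose that for a sequence $\varepsilon_n\to0$ there are nonzero synchronous states $(v_n,x_n)$, with frequencies $\nu_n$, that are not linearly stable. They lie on the attractors and satisfy $x_n=(j\varepsilon_n\nu_n-F)^{-1}Gv_n$. Thus $\|x_n\|\le K\|v_n\|$ and $v_n\ne0$. The first equation of (18) then shows that $\nu_n$ is bounded. Since $\xi_n=j\varepsilon_n\nu_nF^{-1}x_n$, we obtain
$$j\nu_nv_n=Av_n-D(v_n)v_n+O(\varepsilon_n\|v_n\|).$$

Pass to a subsequence along which $v_n\to v$, $\nu_n\to\nu$, and $v_n/\|v_n\|$ converges. If $v=0$, then $j\nu$ is an eigenvalue of $A$, which is excluded. So $v$ is a nonzero synchronous state of (2). By Proposition 5, $J=f'(v)-j\nu$ has a simple eigenvalue $0$ and all other eigenvalues in the open left half-plane.

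Let $J_n$ be the corresponding real matrix for (18). After its second block row is multiplied by $\varepsilon_n$, the pencil $\zeta-J_n$ converges to
$$\begin{bmatrix}\zeta-J&B\\0&-F\end{bmatrix}.$$
Hence $2N$ eigenvalues of $J_n$ converge to those of $J$. By symmetry, the one that tends to $0$ equals $0$. Since $\varepsilon_nJ_n\to\operatorname{diag}(0,F)$, the real parts of the remaining eigenvalues tend to $-\infty$. So $(v_n,x_n)$ is linearly stable for large $n$, a contradiction.

The same eigenvalue argument applies at the origin. For small $\varepsilon$, the linearization there is Hurwitz if $\operatorname{Re}\mu<0$, and it has an eigenvalue with positive real part if $\operatorname{Re}\mu>0$. Theorem 3(d) completes the proof. ∎
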